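# Escape basins and trapped orbits of a multiwell potential at high energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The escape dynamics of the umbilic potential $V=2\alpha y^2-x^2+xy^2+x^4/4$ is determined analytically at large energy $E$. Numerical work for $\alpha=1$ suggested that non-escaping motion ends at $E\approx6$ and that the shares of the two exits then saturate. We prove that trapped motion returns and that its phase volume grows without bound. After rescaling, the escape basins and the trapped region converge to those of an explicit Duffing oscillator. The Liouville measure of the non-escaping orbits is asymptotic to an explicit multiple of $E^{1/4}$ whenever $\alpha>2G-\pi^2/4$, where $G$ is Catalan's constant. Below this threshold the measure is zero at large energy and the basin boundary is not fractal. We also obtain the limiting percentages of the orbit types, explicit energy ranges with stability islands, and lower bounds for trapping in $D_7$ and the higher odd umbilic potentials.

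## 1 Introduction

Above its escape energy, an open Hamiltonian system has orbits that leave through different channels and may have orbits that never leave. The initial conditions leading to one channel form a basin of escape, whose boundary is often fractal [1, 2]. Stable bounded motion above the escape energy has been located, with computer assistance, in the Hénon–Heiles system [3, 4].

The umbilic potentials $D_5$ and $D_7$ are standard multiwell models [5]. The closest work to ours is that of Zotos [6], who classified the orbits of $D_5$ numerically for $\alpha=1$ and $E\le12$. He found no bounded motion for $E>6$ and fitted the escaping proportion by a law that tends to one exponentially fast. He also reported that the shares of the two exits appear to settle near 70% and 30%. He noted that these conclusions are tied to the chosen value of $\alpha$.

In this paper we solve the same classification problem at high energy, with proofs and for every real $\alpha$. The outcome differs from the extrapolation of the numerical data. For $\alpha=1$ we show the following.

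- Non-escaping orbits exist with positive measure at every sufficiently large energy. Their measure is asymptotic to $cE^{1/4}$ with $c\approx362.1$.
- Their share of the phase $(x,\dot x)$ plane is asymptotic to $c'E^{-1/2}$ with $c'\approx17.56$. The share of one exit in that plane tends to 100%.
- Stability islands occur at energies between $8$ and $99$, and at all but finitely many energies $E\ge7000$.

The trapping is an autonomous form of Kapitza's stabilization by fast vibration [7]. Combining averaging with KAM theory to obtain perpetual stability goes back to Arnold [8]. Rom-Kedar and Turaev [9] used this approach at high energy for confined repelling particles, and adiabatic confinement in an open billiard was studied numerically in [10]. Such local arguments give lower bounds for the trapped set. The matching upper bound comes here from a global escape criterion.

Section 2 introduces the model and Section 3 proves the escape criterion. Section 4 sets up the averaging and KAM tools, which Section 5 applies to obtain the main theorems. Section 6 discusses the results, and the Appendix evaluates the averages.

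## 2 The model potential

We consider $H=\frac12(\dot x^2+\dot y^2)+V=E$ with

$$V(x,y)=2\alpha y^2-x^2+xy^2+\tfrac14x^4,\qquad \alpha\in\mathbb R .$$

The equations of motion are

$$\ddot x=2x-x^3-y^2,\qquad \ddot y=-2(x+2\alpha)y. \tag{1}$$

They are invariant under $y\mapsto-y$. For $E\ge1$, Young's inequality applied to $H=E$ gives

$$x^2+|\dot x|+|\dot y|\le C\left(E^{1/2}+|y|^{4/3}\right), \tag{2}$$

where $C$ depends only on $\alpha$. An orbit *escapes through the upper (lower) channel* if $y\to+\infty$ ($y\to-\infty$) at the right end of its interval of existence. Every other orbit is called *non-escaping*.

For each $E>0$ the axis $y=0$ carries the periodic *axial orbit*

$$x=A\,\mathrm{cn}(\nu t,k),\qquad \nu^2=2\sqrt{1+E},\quad A^2=\nu^2+2,\quad k^2=\tfrac12+\nu^{-2}. \tag{3}$$

Its period is $T=4K(k)/\nu$, where $K$ is the complete elliptic integral.

Let $G$ be Catalan's constant and $\varpi=2\int_0^1(1-s^4)^{-1/2}ds\approx2.6221$. The results involve the constants

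$$\alpha_c=2G-\frac{\pi^2}{4}\approx-0.6355,\qquad \lambda=4(\alpha-\alpha_c),\qquad \kappa=\frac{\pi}{\varpi^2},\qquad T_0=2\varpi .$$

We write $\lambda_+=\max(\lambda,0)$.

## 3 An exact escape criterion

In [6] an orbit counts as escaping once it leaves the circle of radius 10. This test cannot be used at high energy, because the axial orbit itself crosses that circle when $E>2400$. We derive a replacement from an identity.

For $a\in\mathbb R$ and $c\ge0$, put

$$u=\frac{(x+a)^2+c}{\sqrt2},\qquad \psi=\arg(u+i\dot x)\in\left[-\frac\pi2,\frac\pi2\right].$$

Then $\dot u=\sqrt2(x+a)\dot x$ and $\ddot x=Q(x)-y^2-\sqrt2(x+a)u$, where

$$Q(x)=3ax^2+(3a^2+c+2)x+a^3+ca .$$

Hence, wherever $(u,\dot x)\ne(0,0)$,

$$\dot\psi=-\sqrt2\,(x+a)+\frac{u\,\bigl(Q(x)-y^2\bigr)}{u^2+\dot x^2}. \tag{4}$$

The useful feature of (4) is that $Q$ is only quadratic.

**Lemma 1.** *There is a constant $M=M(\alpha)$ with the following property. If $E\ge1$ and at some instant $|y|\ge ME^{1/4}$ and $y\dot y\ge0$, then the orbit escapes through the channel given by the sign of $y$.*

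*Proof.* We may assume that the instant is $t=0$ and that $y(0)>0$. Take $c=1$ and $a=28+2\alpha$. By (2), there is $M_0$ such that $y\ge M_0E^{1/4}$ implies $y^2\ge Q(x)$. Set $M=e^7M_0$ and

$$s=\dot y/y-\sqrt2\,\psi .$$

As long as $y\ge M_0E^{1/4}$, equations (1) and (4) give

$$\dot s\ge 2a-4\alpha-(\dot y/y)^2=56-(\dot y/y)^2 .$$

Since $|\sqrt2\psi|<3$, we have $s(0)>-3$, and $\dot s>7$ whenever $-3\le s\le4$. Thus $s>-3$ throughout, and $s\ge4$ for $t\ge1$. It follows that $\dot y/y>-6$ throughout and $\dot y/y\ge1$ for $t\ge1$.

In particular $y\ge e^{-6}y(0)>M_0E^{1/4}$, so these estimates hold on the whole interval of existence. If that interval is infinite, $y$ grows at least exponentially. If it is finite, the solution leaves every compact set, and (2) forces $y\to+\infty$. ∎

Lemma 1 shows that both basins are open. Call $\{|y|<ME^{1/4}\}$ *the strip*. **Every non-escaping orbit enters the strip and then stays in it.**

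Indeed, a non-escaping orbit cannot leave the strip, since $y\dot y\ge0$ at a first exit. If it never entered, we would have $y\dot y<0$ for all time, so $|y|$ would decrease to a limit. By (2) the orbit would have a nonempty compact $\omega$-limit set, on which $|y|\ge ME^{1/4}$ and $\dot y=0$. This contradicts Lemma 1.

## 4 Analytical methods

### 4.1 The averaged system

Let $\varphi=\arg(x^2/\sqrt2+i\dot x)$, which is the angle $\psi$ with $a=c=0$. Set $\varphi=0$ when $x=\dot x=0$. With $\varepsilon=E^{-1/4}$, introduce

$$X=\varepsilon x,\qquad \Pi=\varepsilon^2\dot x,\qquad Z=(Y,W)=\varepsilon\left(y,\ \dot y-\sqrt2\,\varphi y\right),\qquad \tau=t/\varepsilon .$$

The energy relation becomes

$$\tfrac12\Pi^2+\tfrac14X^4+\varepsilon XY^2+\varepsilon^2\left[2\alpha Y^2-X^2+\tfrac12(W+\sqrt2\varphi Y)^2\right]=1 .$$

If $Z$ lies in a fixed bounded set, then $(X,\Pi)$ is within $O(\varepsilon)$ of the oval

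$$\mathcal C=\{\Pi^2/2+X^4/4=1\}.$$

Near this oval, $\varphi=\arg(X^2/\sqrt2+i\Pi)$ is analytic. Using (4), we can rewrite (1) exactly as

$$\begin{aligned}
\frac{dX}{d\tau}&=\Pi,\qquad \frac{d\Pi}{d\tau}=-X^3-\varepsilon Y^2+2\varepsilon^2X,\\
\frac{dY}{d\tau}&=\varepsilon\left[W+\sqrt2\varphi Y\right],\\
\frac{dW}{d\tau}&=\varepsilon\left[-\sqrt2\varphi W-(4\alpha+2\varphi^2)Y+\frac{X^2Y(Y^2-2\varepsilon X)}{\Pi^2+X^4/2}\right].
\end{aligned}\tag{5}$$

At $\varepsilon=0$ the point $(X,\Pi)$ goes round $\mathcal C$ with period $T_0$. The Appendix shows that the time averages over $\mathcal C$ are

$$\langle\varphi\rangle=0,\qquad \langle2\varphi^2\rangle=\pi^2-8G,\qquad \langle X^2/2\rangle=\kappa. \tag{6}$$

The averaged system is therefore the Duffing oscillator

$$\dot Y=W,\qquad \dot W=-\lambda Y+\kappa Y^3,\qquad h=\tfrac12W^2+\tfrac12\lambda Y^2-\tfrac14\kappa Y^4. \tag{7}$$

For any function $h$ we write $v_h=(h_W,-h_Y)$.

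### 4.2 The return map

Let $\Sigma$ be the section $\dot x=0$, $x>0$ of the energy surface. On $\Sigma$ we have $Z=\varepsilon(y,\dot y)$, so the return map $F_\varepsilon$ preserves $dY\,dW$. By symmetry, $F_\varepsilon$ is odd.

System (5) is analytic in all variables and in $\varepsilon$. Hence, uniformly on a complex neighbourhood of any fixed bounded set,

$$F_\varepsilon(Z)=Z+\varepsilon T_0\,v_h(Z)+O(\varepsilon^2|Z|). \tag{8}$$

The return time in $t$ is $\varepsilon T_0(1+O(\varepsilon))$, and $Z$ changes by $O(\varepsilon)$ between returns.

By (8) and Gronwall's inequality, $Z(t)$ follows a trajectory of (7) within $O(\varepsilon)$ on any fixed time interval on which that trajectory is bounded.

### 4.3 Invariant curves

We use the KAM theorem in the following form [11, Sect. 6.3; 12]. Take an analytic integrable twist map of a compact annulus, with nonvanishing twist. An exact area-preserving analytic perturbation of it has invariant curves close to the unperturbed circles, and acts on each as an irrational rotation. The area not covered by these curves tends to zero with the size of the perturbation on a fixed complex neighbourhood.

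**Lemma 2.** *Let $h$ be analytic near a closed disc $\mathcal D$ bounded by a regular level curve. Let $\mathcal A\subset\mathcal D$ be a closed annulus filled by regular level curves whose period is not constant. Let $F_j$ be analytic area-preserving maps with*

$$F_j=\mathrm{id}+\eta_j\,(v_h+o(1)),\qquad \eta_j\downarrow0,$$

*uniformly on a complex neighbourhood of $\mathcal D$. Then, for large $j$, the map $F_j$ has invariant closed curves, $o(1)$-close to level curves, that cover $\mathcal A$ up to area $o(1)$. The discs they bound are invariant.*

*Proof.* Put $N=\lfloor1/\eta_j\rfloor$. The iterate $F_j^N$ converges to the time-one map of $v_h$ on a complex neighbourhood of $\mathcal D$. It is exact because it is defined on a disc.

The period is analytic and nonconstant, so the twist vanishes on only finitely many levels in $\mathcal A$. Remove thin annuli around those levels and apply the KAM theorem to $F_j^N$.

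If $\gamma$ is one of the resulting curves, both $\gamma$ and $F_j(\gamma)$ are minimal sets of $F_j^N$. They bound overlapping discs of equal area, so they intersect. Minimality then gives $F_j(\gamma)=\gamma$. ∎

For $\lambda>0$, the closed orbits of (7) have squared amplitude $2k^2\lambda/(\kappa(1+k^2))$ and period

$$4K(k)\sqrt{(1+k^2)/\lambda},\qquad 0<k<1. \tag{9}$$

The period has a positive derivative with respect to $k^2$, including at $k=0$. So Lemma 2 applies to every annulus of closed orbits.

## 5 Escape dynamics

### 5.1 Results for the transverse $(Y,W)$ plane

For $\lambda>0$, put $Y_*=\sqrt{\lambda/\kappa}$ and

$$\sigma(Y)=\sqrt{\kappa/2}\,(Y_*-Y)\,|Y_*+Y|,\qquad D_0=\left\{|W|<\sqrt{\kappa/2}\,(Y_*^2-Y^2)\right\}.$$

For $\lambda\le0$, put $\sigma(Y)=-Y\sqrt{|\lambda|+\kappa Y^2/2}$ and $D_0=\emptyset$. In both cases let

$$D_+=\{W>\sigma(Y)\},\qquad D_-=-D_+ .$$

Conservation of $h$ shows that trajectories of (7) in $D_\pm$ have $Y\to\pm\infty$, while those in $D_0$ are bounded. The complement $\mathcal B$ of these three open sets consists of the separatrices that tend to the saddles, together with the saddles themselves.

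**Theorem 1.** *Fix $\alpha\in\mathbb R$, $L>0$ and $d>0$. For all sufficiently large $E$, every initial condition of energy $E$ with $|Y|\le L$ and $\operatorname{dist}(Z,\mathcal B)\ge d$ behaves as follows.*

1. *If $Z\in D_0$, the orbit stays bounded for all time.*
2. *If $Z\in D_+$, it escapes through the upper channel.*
3. *If $Z\in D_-$, it escapes through the lower channel.*

No bound on $W$ is assumed. Inside the strip, the theorem confines the basin boundaries, fractal or not, to a shrinking neighbourhood of $\mathcal B$.

*Proof.* We may assume $L\ge M$.

*Compact subsets of $D_0$.* Choose an annulus of closed orbits of (7) surrounding the given subset. By (8) and Lemma 2, the map $F_\varepsilon$ has an invariant curve in this annulus. The orbit meets $\Sigma$ within $O(\varepsilon)$ of $Z$, hence inside the curve. It therefore remains bounded.

*Compact subsets of $D_+$.* Each trajectory of (7) starting in the subset passes $Y=L+2$ in finite time. By continuity and a finite covering, the approximation of Section 4.2 holds uniformly up to such a passage. For small $\varepsilon$ the true orbit therefore reaches $Y=L+1$. At its first arrival $\dot y\ge0$, and Lemma 1 applies.

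*Large $W$.* Choose $L'>0$ such that $\{|Y|\le L,\ W\ge L'\}\subset D_+$. Note that $|W-\varepsilon\dot y|\le3L$ when $|Y|\le L$. If initially $W>L'+6L$, then $\varepsilon\dot y>L'+3L$.

If this last inequality persists until $Y=L$, Lemma 1 applies. Otherwise the orbit first reaches $\varepsilon\dot y=L'+3L$ with $|Y|\le L$. At that instant $L'\le W\le L'+6L$, so $Z$ lies in a fixed compact subset of $D_+$. The previous case then applies.

The statement for $D_-$ follows by symmetry. ∎

### 5.2 Results for the whole energy surface

Let $m(E)$ be the measure of the non-escaping set with respect to the Liouville measure $\delta(H-E)\,dx\,dy\,d\dot x\,d\dot y$. The energy surface is not truncated.

**Theorem 2.** *(i) For every $\alpha$, as $E\to\infty$,*

$$m(E)=\left(\frac{8\sqrt2\,\varpi^3}{3\pi}\,\lambda_+^{3/2}+o(1)\right)E^{1/4}. \tag{10}$$

*If $\alpha>\alpha_c$, all but a vanishing fraction of this measure lies on invariant tori.*

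*(ii) If $\alpha<\alpha_c$ and $E$ is sufficiently large, the axial orbit is hyperbolic and the non-escaping set is exactly its stable manifold. In particular $m(E)=0$, and the basin boundaries lie in an immersed analytic surface.*

*Proof.* (i) Let $N_0$ be the set of non-escaping points in the strip. Let $N_j$ be the set of points that lie in $N_0$ at time $j$. By Section 3, the non-escaping set is the increasing union of the $N_j$. The time-$j$ map preserves measure and embeds $N_j$ in $N_0$. Hence $m(E)$ equals the measure of $N_0$.

By Theorem 1, $Z$ is bounded on $N_0$, uniformly in large $E$. Each point of $N_0$ thus lies on an orbit segment that starts at a non-escaping point of $\Sigma$ in a fixed box and ends at the next return. We take this box large enough to contain $D_0$. Since $\mathcal B$ has zero area, Theorem 1 shows that the non-escaping points of $\Sigma$ in the box have area $|D_0|+o(1)$ in the coordinates $Z$.

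These orbit segments are disjoint and consist of non-escaping points. Their Liouville measure is the integral of the return time against $dy\,d\dot y=\varepsilon^{-2}dY\,dW$. Therefore

$$m(E)=\varepsilon^{-1}\bigl(T_0|D_0|+o(1)\bigr),\qquad |D_0|=\frac{4\sqrt2}{3}\,\frac{\lambda_+^{3/2}}{\kappa}.$$

This is (10). Applying Lemma 2 to annuli that exhaust $D_0\setminus\{0\}$ proves the assertion about tori.

(ii) Here $\lambda<0$. By (8), the multipliers of the axial orbit are $1\pm\varepsilon T_0\sqrt{|\lambda|}+O(\varepsilon^2)$, so it is hyperbolic.

The successive intersections $Z_n$ of a non-escaping orbit with $\Sigma$ eventually lie in the fixed box. There (8) gives

$$Y_{n+1}W_{n+1}-Y_nW_n=\varepsilon T_0\left(W_n^2+|\lambda|Y_n^2+\kappa Y_n^4\right)+O(\varepsilon^2|Z_n|^2)\ge c\,\varepsilon|Z_n|^2$$

with $c>0$. The sequence $Y_nW_n$ is bounded, so $\sum|Z_n|^2<\infty$ and $Z_n\to0$. The orbit therefore lies on the stable manifold. Since both basins are open, their boundaries consist of non-escaping points. ∎

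### 5.3 Percentages in planes and in three-dimensional distributions

We now turn to the families of initial conditions used in [6]. Shares refer to uniform measure in the indicated coordinates, with the remaining velocity fixed by the energy.

**Corollary.** *Let $E\to\infty$.*

*(a) In the phase $(x,\dot x)$ plane, with $y=0$ and $\dot y>0$, the non-escaping share is*

$$\left(\frac{3\lambda_+^2}{16\kappa}+o(1)\right)E^{-1/2}.$$

*The lower channel has share $o(E^{-1/2})$, and the upper channel takes the rest. The same holds in the $(x,y,\dot x)$ subspace with $\dot y>0$, restricted to any fixed slab $|y|\le R$.*

*(b) Let $\alpha>0$. On the line of energy $E$ in the $(y,E)$ plane, where $x=\dot y=0$ and $\dot x>0$, the non-escaping share is*

$$\left(\sqrt{\frac{\alpha}{2\kappa}}\left(\sqrt{\pi^2+4\lambda}-\pi\right)+o(1)\right)E^{-1/4}.$$

*(c) In a fixed disc centred at the origin of the configuration plane, with purely tangential counterclockwise velocities, the share of each channel tends to $1/2$.*

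*Proof.* (a) On a slice $y=y_0$ with $|y_0|\le R$ we have $Z=(0,\varepsilon\dot y)+O(\varepsilon)$. Put $W_*=\lambda_+/\sqrt{2\kappa}$ and fix $d>0$. By Theorem 1, orbits with $0<\varepsilon\dot y<W_*-d$ are trapped, and those with $\varepsilon\dot y>W_*+d$ escape upward.

The derivative of the area of the slice with respect to energy is the period of the $x$-oscillation with $y$ frozen. This period is $T_0\varepsilon(1+o(1))$. Hence, for fixed $w$, the set $0<\varepsilon\dot y<w$ has area $\frac12T_0w^2\varepsilon^{-1}(1+o(1))$. The whole slice has area $\frac43T_0\varepsilon^{-3}(1+o(1))$.

The ratio is $\frac38w^2\varepsilon^2(1+o(1))$, uniformly in $y_0$. Letting $d\to0$ proves (a).

(b) Here $\varphi=\pi/2$, so $W=-\pi Y/\sqrt2$. This line meets $\mathcal B$ in finitely many points. It meets $D_0$ in the interval

$$|Y|<\frac{\sqrt{\pi^2+4\lambda}-\pi}{2\sqrt\kappa}.$$

Points outside the strip escape by Lemma 1, since $\dot y=0$. The claim follows from Theorem 1, because the allowed range is $|y|\le\sqrt{E/(2\alpha)}$.

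(c) We have $\dot y=x\sqrt{2(E-V)/(x^2+y^2)}$. At a fixed point with $x\ne0$, $Y$ tends to $0$ and $W$ tends to $\pm\infty$ with the sign of $x$. Theorem 1 and dominated convergence finish the proof. ∎

For $\alpha=1$ we have $\lambda\approx6.542$ and $\kappa\approx0.4569$. The coefficients in (10), (a) and (b) are then approximately $362.1$, $17.56$ and $2.993$.

### 5.4 Results at finite energies

The next theorem gives explicit ranges for the value of $\alpha$ used in [6]. We call the axial orbit *stable* if it is a Lyapunov stable fixed point of the return map. In that case an open subset of the energy surface is trapped.

**Theorem 3.** *Let $\alpha=1$.*

*(i) The axial orbit is elliptic for every $E\ge7000$, and it is stable for all but finitely many of these energies.*

*(ii) There is an open interval inside $(8,99)$ on which the axial orbit is elliptic, and stable for almost every energy.*

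*Proof.* The linearized return map is the monodromy of Hill's equation

$$\ddot\xi+(4+2x(t))\,\xi=0,$$

with $x(t)$ given by (3). Write $k'^2=1-k^2$. The arithmetic–geometric mean formula gives $K(k)\le\pi/(2\sqrt{k'})$, and so

$$T\le\frac{2\pi}{\nu\sqrt{k'}}=2\pi\left(\tfrac12\nu^4-\nu^2\right)^{-1/4}. \tag{11}$$

(i) For $E\ge7000$ we have $\nu^2>167$. Hence $T<0.58$, $k^2<0.506$ and $\arcsin k<0.795$. Writing $f^+=\max(f,0)$, formula (3) gives $\int_0^Tx^+dt=2\sqrt2\arcsin k$. Thus

$$T\int_0^T(4+2x)^+dt<0.58\,(2.32+4.5)<4. \tag{12}$$

We now use Lyapunov's classical argument. Suppose a multiplier is real, and let $\xi$ be a corresponding real Floquet solution.

- If $\xi$ has no zero, then $\dot\xi/\xi$ is periodic. Since $x$ has zero mean, $4T=-\int_0^T(\dot\xi/\xi)^2dt$, which is impossible.
- If $\xi$ has a zero, it has two zeros at distance at most $T$. Lyapunov's inequality [13, Ch. XI] says that two zeros $t_1<t_2$ of a solution of $\ddot\xi+p\xi=0$ satisfy $(t_2-t_1)\int_{t_1}^{t_2}p^+dt>4$. This contradicts (12).

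The multipliers are therefore nonreal, say $e^{\pm i\rho}$. The return map is odd and so has no quadratic terms. In a symplectic coordinate $\zeta$ that makes its linear part a rotation, its first Birkhoff coefficient is read directly from the term $\zeta^2\bar\zeta$. This coefficient is consequently analytic in $E$ on a neighbourhood of $[7000,\infty)$.

We claim that it is nonzero for large $E$. With $N=\lfloor1/(\varepsilon T_0\sqrt\lambda)\rfloor$, the map $F_\varepsilon^N$ converges analytically to the time-$\lambda^{-1/2}$ map of (7). The limit has rotation angle $1$, and its Birkhoff coefficient is nonzero by (9). The coefficient of $F_\varepsilon^N$ is $N$ times that of $F_\varepsilon$, which proves the claim.

By (8), $e^{4i\rho}\ne1$ for large $E$ as well. Analyticity now leaves only finitely many $E\ge7000$ at which the coefficient vanishes or $e^{4i\rho}=1$. At every other such energy, Moser's stability theorem [14] applies.

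(ii) Let $\rho(E)$ now be $\pi$ times the mean number of zeros per period of a solution of Hill's equation. This rotation number is continuous in $E$. When $\rho\notin\pi\mathbb Z$, the multipliers are $e^{\pm i\rho}$ [15].

At $E=8$ we have $\nu^2=6$ and $k^2=2/3$. The first three terms of the series for $K$ give

$$T\ge\frac{2\pi}{\sqrt6}\left(1+\frac16+\frac1{16}\right)>\pi .$$

On each interval $[jT/2,(j+1)T/2]$, the function $x$ is odd about the midpoint. For $f=\sin(2\pi t/T)$, the integral over such an interval is

$$\int\left(\dot f^2-(4+2x)f^2\right)dt=\frac T4\left(\frac{4\pi^2}{T^2}-4\right)<0 .$$

By Sturm's theorem, every solution vanishes inside each of these intervals. Hence $\rho(8)\ge2\pi$.

At $E=99$ we have $\nu^2=20$, $A^2=22$ and $k'^2=9/20$. Sturm comparison and (11) give

$$\rho(99)^2\le T^2(4+2A)\le4\pi^2\,\frac{4+2\sqrt{22}}{6\sqrt5}<4\pi^2 .$$

Let $E'$ be the last energy in $[8,99)$ at which $\rho=2\pi$. On an interval just above $E'$, the function $\rho$ is analytic, nonconstant and takes values in $(\pi,2\pi)$. Thus $\rho/2\pi$ is Diophantine for almost every energy in that interval. An elliptic fixed point of an analytic area-preserving map with Diophantine rotation number is stable, by Rüssmann's theorem [16]. ∎

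### 5.5 The $D_7$ potential and higher umbilics

The $D_7$ potential, proposed in [6] for future study, is the case $n=6$ of the family

$$V=P(x)+(x+2\alpha)y^2,\qquad P(x)=\frac{x^n}{n}+\text{terms of degree at most }n-2 .$$

**Theorem 4.** *Let $\alpha>0$ and let $n\ge6$ be even. There is $c>0$ such that, for all sufficiently large $E$, bounded orbits occupy a share of the $(x,\dot x)$ plane of at least $cE^{-2/9}$ if $n=6$, and at least $c$ if $n\ge8$.*

*Proof.* Put $\delta=E^{-1/n}$ and $\eta=\delta^{(n-3)/2}$. In this proof we use the variables

$$X=\delta x,\quad \Pi=\delta^{n/2}\dot x,\quad Y=\delta^{(n-1)/2}y,\quad W=\delta^{n/2}\dot y,\quad \tau=\delta^{1-n/2}t .$$

The energy relation is

$$\hat H=\tfrac12(\Pi^2+W^2)+\frac{X^n}{n}+(X+2\alpha\delta)Y^2+\delta^2P_1(X,\delta)=1,$$

where $P_1$ is a polynomial. The equations of motion are

$$\frac{d(X,\Pi)}{d\tau}=(\hat H_\Pi,-\hat H_X),\qquad \frac{d(Y,W)}{d\tau}=\eta\,(\hat H_W,-\hat H_Y).$$

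For small $Z=(Y,W)$, let $J(Z;\delta)$ be the area enclosed by the oval $\hat H=1$ in the $(X,\Pi)$ plane. Then $\nabla_ZJ=-\oint\nabla_Z\hat H\,d\tau$. As in Section 4.2, the area-preserving return map is

$$F(Z)=Z+\eta\,v_{-J}(Z)+O(\eta^2|Z|). \tag{13}$$

Let $I(s,\mu)$ be the area of $\{\Pi^2/2+X^n/n+\mu X\le s\}$. It is analytic near $(1,0)$ and even in $\mu$, and

$$J=I\left(1-\tfrac12W^2-2\alpha\delta Y^2,\ Y^2\right)+O(\delta^2).$$

Differentiation under the integral and scaling give, for even $j$,

$$\partial_\mu^jI(s,0)=\partial_s^j\iint_{\Pi^2/2+X^n/n\le s}X^j\,dX\,d\Pi=b_j\,\partial_s^j\,s^{1/2+(j+1)/n},\qquad b_j>0. \tag{14}$$

Write $T_1=\partial_sI(1,0)>0$.

*The case $n\ge8$.* For $j=2$ the exponent in (14) lies in $(0,1)$, so $\partial_\mu^2I(1,0)<0$. As $\delta\to0$, the function $I(1,0)-J$ converges to

$$h=\tfrac12T_1W^2+c_1Y^4+O(W^4+W^2Y^4+Y^8),\qquad c_1>0 .$$

The origin is an isolated critical point and a strict minimum of $h$. The nearby level curves are closed, and their periods are unbounded because the enclosed area is of order $h^{3/4}$.

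Lemma 2 gives an invariant curve enclosing a fixed disc around the origin. Hence all initial conditions with $Y=0$ and $0<W<W_0$ are trapped, for some fixed $W_0>0$. Their share is bounded below.

*The case $n=6$.* For $j=2$ the exponent equals $1$, so $\partial_\mu^2I(s,0)$ vanishes identically. For $j=4$ it equals $4/3$, so $\partial_\mu^4I(1,0)=\frac{40}{81}b_4>0$.

Set $Y=\delta^{1/6}\tilde Y$ and $W=\delta^{2/3}\tilde W$. Uniformly on bounded complex sets,

$$\delta^{-4/3}\bigl(I(1,0)-J\bigr)\longrightarrow\tilde h=\tfrac12T_1\tilde W^2+2\alpha T_1\tilde Y^2-c_2\tilde Y^8,\qquad c_2>0 .$$

Since $\eta=\delta^{3/2}$, the map (13) becomes, in these coordinates,

$$F=\mathrm{id}+\delta^2\left(v_{\tilde h}+o(1)\right)+O(\delta^{5/2}).$$

The well of $\tilde h$ is bounded by a separatrix, so its period is not constant. By Lemma 2, all initial conditions with $Y=0$ and $0<W<W_0\delta^{2/3}$ are trapped, for some fixed $W_0>0$. Their share is of order $\delta^{4/3}=E^{-2/9}$. ∎

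## 6 Discussion

We have determined the high-energy basins of the $D_5$ potential for every $\alpha$, together with the leading asymptotics of the trapped volume. The mechanism can be read from (5)–(7). The fast $x$-oscillation adds the restoring term $(\pi^2-8G)Y$ to the transverse motion. The reaction of $y$ on $x$ adds the repelling term $\kappa Y^3$. Their balance produces a well whose width in $y$ grows like $E^{1/4}$.

These results do not conflict with the computations of [6] in the range that was sampled. They show that the disappearance of regular motion near $E=6$ is temporary. They also show that neither the fitted escape law nor the apparent 70%–30% saturation describes the limit $E\to\infty$ in the fixed windows of Section 5.3.

Three points remain open.

- For $\alpha>\alpha_c$ we locate the basin boundaries in a shrinking layer, but we do not prove that they are fractal inside it.
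- The energy thresholds in Theorems 1, 2 and 4 are not explicit, unlike the ranges in Theorem 3.
- For $D_7$ and the higher umbilics we prove lower bounds only.

## Appendix: Derivation of the averages

On $\mathcal C$ we have $X^2=2\cos\varphi$, $\Pi=\sqrt2\sin\varphi$ and $d\varphi/d\tau=-\sqrt2X$. On each of the halves $X>0$ and $X<0$, the angle $\varphi$ sweeps $(-\pi/2,\pi/2)$ once, with $|d\tau|=|d\varphi|/(2\sqrt{\cos\varphi})$. Therefore

$$T_0=\int_{-\pi/2}^{\pi/2}\frac{d\varphi}{\sqrt{\cos\varphi}}=B\left(\tfrac12,\tfrac14\right)=2\varpi,\qquad \langle f\rangle=\frac1{T_0}\int_{-\pi/2}^{\pi/2}\frac{f(\varphi)}{\sqrt{\cos\varphi}}\,d\varphi ,$$

where $B$ is the beta function. This gives $\langle\varphi\rangle=0$. Since $B(\frac12,\frac14)\,B(\frac12,\frac34)=4\pi$, it also gives

$$\langle X^2/2\rangle=\langle\cos\varphi\rangle=\frac{4\pi}{T_0^2}=\frac{\pi}{\varpi^2}.$$

Cauchy's beta integral [17, Eq. 5.12.5] yields

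$$\langle\cos a\varphi\rangle=\frac{\Gamma(3/4)^2}{\Gamma(3/4+a/2)\,\Gamma(3/4-a/2)} .$$

Comparing the coefficients of $a^2$, we obtain

$$\langle2\varphi^2\rangle=(\log\Gamma)''\left(\tfrac34\right)=16\sum_{j\ge0}\frac1{(4j+3)^2}=\pi^2-8G .$$

This proves (6).

## References

1. G. Contopoulos, Asymptotic curves and escapes in Hamiltonian systems, *Astron. Astrophys.* 231, 41 (1990).
2. J. Aguirre, R. L. Viana, M. A. F. Sanjuán, Fractal structures in nonlinear dynamics, *Rev. Mod. Phys.* 81, 333 (2009).
3. R. Barrio, F. Blesa, S. Serrano, Bifurcations and safe regions in open Hamiltonians, *New J. Phys.* 11, 053004 (2009).
4. R. Barrio, D. Wilczak, Distribution of stable islands within chaotic areas in the non-hyperbolic and hyperbolic regimes in the Hénon–Heiles system, *Nonlinear Dyn.* 102, 403 (2020).
5. V. P. Berezovoj, Yu. L. Bolotin, V. A. Cherkaskiy, G. I. Ivashkevich, Regular and chaotic classical and quantum dynamics in multi-well potentials, arXiv:1508.05219.
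6. E. E. Zotos, Fractal basin boundaries and escape dynamics in a multiwell potential, *Nonlinear Dyn.* (2016), arXiv:1609.00681.
7. P. L. Kapitza, Dynamic stability of a pendulum with an oscillating point of suspension, *Zh. Eksp. Teor. Fiz.* 21, 588 (1951).
8. V. I. Arnold, Small denominators and problems of stability of motion in classical and celestial mechanics, *Russ. Math. Surv.* 18(6), 85 (1963).
9. V. Rom-Kedar, D. Turaev, Stable motions of high energy particles interacting via a repelling potential, arXiv:2208.14993.
10. M. R. Sales, L. C. de Souza, R. L. Viana, E. D. Leonel, I. L. Caldas, Adiabatic confinement and escape in an open billiard, arXiv:2610.07281.
11. V. I. Arnold, V. V. Kozlov, A. I. Neishtadt, *Mathematical Aspects of Classical and Celestial Mechanics*, 3rd ed., Springer (2006).
12. J. Pöschel, Integrability of Hamiltonian systems on Cantor sets, *Commun. Pure Appl. Math.* 35, 653 (1982).
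13. P. Hartman, *Ordinary Differential Equations*, Wiley (1964).
14. C. L. Siegel, J. K. Moser, *Lectures on Celestial Mechanics*, Springer (1971).
15. W. Magnus, S. Winkler, *Hill's Equation*, Interscience (1966).
16. H. Rüssmann, Stability of elliptic fixed points of analytic area-preserving mappings under the Bruno condition, *Ergodic Theory Dyn. Syst.* 22, 1551 (2002).
17. *NIST Digital Library of Mathematical Functions*, Chapter 5.
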